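\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\title{An Erd\H{o}s-Stone theorem for the Erd\H{o}s-R\'{e}nyi orthogonal polarity graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ER_q$ be the Erd\H{o}s-R\'{e}nyi orthogonal polarity graph. We prove that for every $\eps>0$ there is a $k$ such that, for all prime powers $q\geq k$ and all $r$, any subgraph of $ER_q$ that keeps a proportion $1-1/r+\eps$ of the edges contains a subgraph that has at most $k$ vertices and is not $r$-colorable. The constant $1-1/r$ is best possible, and for $r\geq5$ the statement is false in a random graph of the same density. We also prove it for the $K_{2,t+1}$-free graphs of F\"{u}redi and the $K_{3,3}$-free graphs of Brown. In particular, $ER_q$ has subgraphs of bounded order and arbitrarily large chromatic number, as Peng, Tait, and Timmons predicted. Such subgraphs occur inside every set containing a fixed positive proportion of the vertices.
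\end{abstract}

\section{Introduction}

For a prime power $q$, the \emph{Erd\H{o}s-R\'{e}nyi orthogonal polarity graph} $ER_q$ has as its vertices the $N=q^2+q+1$ points of $PG(2,q)$. Two distinct points $(x_0,x_1,x_2)$ and $(y_0,y_1,y_2)$ are joined when
\[
x_0y_2+x_2y_0=x_1y_1 .
\]
Every other nondegenerate symmetric bilinear form on $\fq^3$, such as the dot product, gives an isomorphic graph. The construction goes back to Brown \cite{b} and to Erd\H{o}s, R\'{e}nyi, and S\'{o}s \cite{ers}. The graph is $C_4$-free and has $\frac12q(q+1)^2$ edges. By a theorem of F\"{u}redi \cite{fu1}, no $C_4$-free graph on $N$ vertices has more edges when $q\geq15$.

\medskip

The Erd\H{o}s-Stone Theorem \cite{es} shows that, in the dense setting, forbidding one small graph of chromatic number $r+1$ costs asymptotically as many edges as requiring the whole graph to be $r$-colorable. Allen, Keevash, Sudakov, and Verstra\"{e}te asked whether this principle survives in sparse extremal problems. Write $\mathcal{C}^r$ for the family of $r$-chromatic graphs and $\mathcal{C}^r_k$ for those of its members that have at most $k$ vertices.

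\begin{problem}[Allen et al.\ \cite{aksv}]\label{pr:aksv}
Given a family $\mathcal{F}$ of bipartite graphs, is there a $k$ for which
$\textup{ex}(n,\mathcal{F}\cup\mathcal{C}^r_k)\sim\textup{ex}(n,\mathcal{F}\cup\mathcal{C}^r)$?
\end{problem}

For $r=3$ this is a question about odd cycles. It was answered positively by Erd\H{o}s and Simonovits \cite{esi} for $\mathcal{F}=\{C_4\}$, and in \cite{aksv} for $\{K_{2,t}\}$ and $\{K_{3,3}\}$. See also \cite{cfsz} for a method of counting 5-cycles in $C_4$-free graphs. For larger $r$, the first thing to ask is whether the known extremal graphs contain small $r$-chromatic subgraphs at all, and if so, how many edges must be deleted to destroy them. Peng, Tait, and Timmons \cite{ptt} showed that for large $q$, the graph $ER_q$ has a subgraph on at most 36 vertices that is not 3-colorable. They predicted that for each $r\geq5$ and all large $q$, it has a subgraph of chromatic number at least $r$ whose order is bounded in terms of $r$. Our main result confirms this and determines the number of edges that must be deleted.

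\begin{theorem}\label{th:main}
For every $\eps>0$ there is an integer $k$ with the following property. Let $q\geq k$ be a prime power, let $r\geq1$, and let $G$ be a subgraph of $ER_q$ with $n$ vertices. If
\[
e(G)>\left(1-\frac1r\right)\frac{n^2}{2q}+\eps q^3,
\]
then $G$ has a subgraph with at most $k$ vertices and chromatic number greater than $r$.
\end{theorem}

Any $n$ vertices of $ER_q$ span $\frac{n^2}{2q}+O(q^{5/2})$ edges, and a random partition into $r$ parts cuts a proportion $1-1/r$ of them on average. The main term is therefore best possible. In particular, the largest $\mathcal{C}^{r+1}_k$-free subgraph and the largest $\mathcal{C}^{r+1}$-free subgraph of $ER_q$ both have $(1-1/r+o(1))e(ER_q)$ edges, where the error tends to zero as $k$ and $q$ tend to infinity. This is the comparison in Problem \ref{pr:aksv} for subgraphs of $ER_q$, except that we allow $k$ to depend on the error. Theorem \ref{th:main} also shows that the small subgraphs cannot be avoided by deleting vertices.

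\begin{corollary}\label{co:vertices}
For every $r\geq1$ and $\delta>0$ there is a $k$ such that, if $q\geq k$, then every set of at least $\delta q^2$ vertices of $ER_q$ contains at most $k$ vertices that induce a graph of chromatic number greater than $r$.
\end{corollary}

Conlon and Gowers \cite{cg} and Schacht \cite{sch} transferred the Erd\H{o}s-Stone Theorem to sparse random graphs, but Theorem \ref{th:main} has no random counterpart. The random graph $G(N,N^{-1/2})$ has asymptotically the same density as $ER_q$, and its second eigenvalue has the same order. A fixed graph with $v$ vertices and minimum degree at least five has $O(N^{-v/4})$ copies in it on average. So with high probability, all of its subgraphs of bounded order are 5-colorable. A proof of Theorem \ref{th:main} must therefore use more about $ER_q$ than the size of its eigenvalues.

The theorem carries over to two other classical extremal graphs. Let $H$ be a subgroup of $\fq^*$ of order $t$. \emph{F\"{u}redi's graph} \cite{fu2} has vertex set $(\fq^2\setminus\{0\})/H$, and distinct classes $Hx$ and $Hy$ are adjacent when $x\cdot y\in H$. For $q$ odd and $c\in\fq^*$, \emph{Brown's graph} \cite{b} has vertex set $\fq^3$, and $x$ is adjacent to $y$ when $(x-y)\cdot(x-y)=c$. The first is asymptotically extremal for $K_{2,t+1}$. For a suitable $c$, the second is asymptotically extremal for $K_{3,3}$.

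\begin{theorem}\label{th:other}
For every $\eps>0$ there is a $k$ with the following property. Let $q\geq k$, let $r\geq 1$, and let $X$ be a F\"{u}redi graph or a Brown graph over $\fq$. Then every subgraph of $X$ with at least $(1-1/r+\eps)e(X)$ edges has a subgraph with at most $k$ vertices and chromatic number greater than $r$.
\end{theorem}

All of these results come from the following statement about vectors. The vectors in it are allowed to depend on the set $W$ in an arbitrary way.

\begin{theorem}\label{th:vector}
For every $\eps>0$ there is a $k$ with the following property. Let $q\geq k$, and let $\alpha:V(ER_q)\to[-1,1]$ and $\beta:E(ER_q)\to[-1,1]$ have average values $\overline{\alpha}$ and $\overline{\beta}$. Suppose that for every set $W$ of at most $k$ vertices, there is a map $\phi$ from $W\cup\{*\}$ to the unit ball of a Euclidean space such that
\[
\ip{\phi(v)}{\phi(*)}=\alpha(v)
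\qquad\mbox{and}\qquad
\ip{\phi(u)}{\phi(v)}\leq\beta(uv)
\]
for all vertices $v$ and edges $uv$ inside $W$. Then $\overline{\beta}\geq\overline{\alpha}^{\,2}-\eps$.
\end{theorem}

Taking $\alpha=0$ and $\beta=-2\eps$ shows that $ER_q$ has subgraphs of bounded order whose vector chromatic number \cite{kms}, and hence whose fractional chromatic number, is arbitrarily large.

To prove Theorem \ref{th:vector} we pass to an infinite field, where we use the following model of the polarity graph.

\begin{definition}
For a field $F$, let $\Gamma(F)$ be the graph on $F\times F^*$ in which $(x,u)$ and $(y,v)$ are adjacent if
\[
(x-y)^2=\left\{
\begin{array}{ll}
u+v & \mbox{when the characteristic is not $2$},\\
uv & \mbox{when the characteristic is $2$}.
\end{array}\right.
\]
\end{definition}

The group of maps $x\mapsto ax+b$ acts on $\Gamma(F)$. Since this group is amenable, unrelated colorings of small subgraphs can be merged into one orthogonal representation of it. The main work is to show that in any such representation, the inner products along edges cannot all be bounded above by a negative constant.

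\medskip

The closest earlier work that we know of concerns geometric graphs. Davies, Keller, Kleist, Smorodinsky, and Walczak \cite{dkksw} combined Tutte's construction with Gallai's Theorem to show that orthogonality graphs of circles have unbounded chromatic number. That argument finds monochromatic configurations and does not give an edge density. Davies \cite{dav} proved that the unit distance graph of the Minkowski plane has infinite chromatic number, and proved a density version in dimension three. His density proof uses the fact that no three points of a circle are collinear, and Lemma \ref{le:three} below uses conics in the same way. Averaging over the affine group of a field was developed by Bergelson and Moreira \cite{bm}. The idea of removing a structured term by a multiplicative average appears in the work of Frantzikinakis, Klurman, and Moreira \cite{fkm} on Pythagorean pairs.

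Theorem \ref{th:vector} is proved in Section 2. Theorem \ref{th:main} and Corollary \ref{co:vertices} are deduced from it in Section 3, and Theorem \ref{th:other} in Section 4. Section 5 lists some open problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:vector}}

We begin by giving a \emph{type} to most vertices of $ER_q$. Write $I$ for the set of types.

If $q$ is odd, then adjacency is orthogonality for the quadratic form $Q(z)=z_1^2-2z_0z_2$. A vertex $z$ with $Q(z)\neq0$ has type $\tau(Q(z))$, where $\tau$ is the quadratic character. Thus $I=\{1,-1\}$. We let $\Sigma_q$ be the orthogonal group of $Q$.

If $q$ is even, there is a single type, made up of the vertices $(z_0,1,z_2)$ with $(z_0,z_2)\neq(0,0)$. We let $\Sigma_q=SL_2(q)$ act on the coordinates $(z_0,z_2)$.

In both cases $\Sigma_q$ acts on $ER_q$ by automorphisms. An ordered edge $uv$ has type $(i,j)$ if $u$ has type $i$ and $v$ has type $j$. We will use the standard identity \cite[Theorem 5.48]{ln}
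\begin{equation}\label{eq:char}
\sum_{w\in\fq}\tau(w^2-c)=-1\qquad(q\mbox{ odd},\ c\in\fq^*).
\end{equation}

\begin{lemma}\label{le:types}
(i) The graph $\Gamma(\fq)$ is isomorphic to an induced subgraph of $ER_q$, all of whose vertices have a type. For $q$ odd, the type of $(x,u)$ is $\tau(u)$.

\noindent
(ii) The group $\Sigma_q$ is transitive on the vertices of each type and on the ordered edges of each type.

\noindent
(iii) Each type of vertex makes up a proportion $|I|^{-1}+o(1)$ of the vertices. Each type of ordered edge makes up a proportion $|I|^{-2}+o(1)$ of the ordered edges.
\end{lemma}

\begin{proof}
For (i), send $(x,u)$ to $(1,x,\frac12(x^2-u))$ if $q$ is odd, and to $(x,\sqrt{u},1)$ if $q$ is even. Substitution turns the adjacency rule of $ER_q$ into that of $\Gamma(\fq)$. In the odd case, $Q$ takes the value $u$ on the image of $(x,u)$.

Part (ii) follows from Witt's Theorem when $q$ is odd. When $q$ is even, two vertices that have a type are adjacent exactly when their vectors $(z_0,z_2)$ have determinant 1. The group $SL_2(q)$ is transitive on such pairs and on nonzero vectors.

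For (iii), note that $\Gamma(\fq)$ misses only $O(q)$ vertices and $O(q^2)$ edges of $ER_q$, and has $q(q-1)/|I|$ vertices of each type. This finishes the proof for $q$ even. For $q$ odd, the neighbors of $(x,u)$ are the vertices $(x+w,w^2-u)$ with $w^2\neq u$. By (\ref{eq:char}), there are $q/2+O(1)$ of each type.
\end{proof}

Suppose now that Theorem \ref{th:vector} fails for some $\eps>0$. Then for each $n$ there are a prime power $q_n\geq n$ and functions $\alpha^{(n)},\beta^{(n)}$ that satisfy the hypothesis for all sets of at most $n$ vertices but violate the conclusion. After passing to a subsequence, all the $q_n$ have the same parity. Fix a nonprincipal ultrafilter $\mathcal{U}$ on the positive integers.

Let $\alpha_i$ be the $\mathcal{U}$-limit of the average of $\alpha^{(n)}$ over the vertices of type $i$. Let $\beta_{ij}$ be the $\mathcal{U}$-limit of the average of $\beta^{(n)}$ over the edges of type $(i,j)$. By Lemma \ref{le:types}(iii),
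\begin{equation}\label{eq:false}
\frac{1}{|I|^2}\sum_{i,j\in I}\beta_{ij}\leq\left(\frac{1}{|I|}\sum_{i\in I}\alpha_i\right)^2-\eps .
\end{equation}

For the rest of this section, $F$ is the ultraproduct of the fields $\mathbb{F}_{q_n}$ along $\mathcal{U}$, and $V=F\times F^*$ is the vertex set of $\Gamma(F)$. The field $F$ is infinite. If the $q_n$ are even, then $F$ has characteristic 2, squaring is a bijection of $F$, and all vertices have the same type. If the $q_n$ are odd, then $2\neq0$ in $F$, the squares have index two in $F^*$, and the type of $(x,u)$ is the square class of $u$.

Let $A$ be the group of maps $x\mapsto ax+b$ with $a\in F^*$ and $b\in F$. It acts on $\Gamma(F)$ by
\[
(x,u)\mapsto(ax+b,a^2u)\qquad\mbox{or}\qquad(x,u)\mapsto(ax+b,au)
\]
in the odd and even cases, respectively. Its orbits on $V$ are the types. All Hilbert spaces below are real, and all representations are by orthogonal operators. Given a representation $\pi$ of $A$ on $\mathcal{H}$, a map $f:V\to\mathcal{H}$ is \emph{equivariant} if $f(gv)=\pi(g)f(v)$ for all $g\in A$ and $v\in V$.

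\begin{lemma}\label{le:limit}
There are a representation of $A$ on a Hilbert space $\mathcal{H}$, a fixed vector $e$ with $\|e\|\leq1$, and an equivariant map $f$ from $V$ to the unit ball of $\mathcal{H}$, such that $\ip{f(v)}{e}=\alpha_i$ for every vertex $v$ of type $i$ and $\ip{f(u)}{f(v)}\leq\beta_{ij}$ for every edge $uv$ of type $(i,j)$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the set of symmetric positive semidefinite kernels $K:(V\cup\{*\})^2\to[-1,1]$ that satisfy $K(v,*)=\alpha_i$ for vertices of type $i$ and $K(u,v)\leq\beta_{ij}$ for edges of type $(i,j)$. This set is convex, and it is compact in the product topology.

To see that $\mathcal{K}$ is nonempty, it is enough by compactness to meet the conditions on $W\cup\{*\}$ for each finite $W\subset V$. Choose representing sequences for the coordinates of the vertices of $W$. For $\mathcal{U}$-almost all $n$, these give a copy $W_n$ of $W$ in $\Gamma(\mathbb{F}_{q_n})\subset ER_{q_n}$ with the same types and edges, and $|W|\leq n$. For each $\sigma\in\Sigma_{q_n}$, apply the hypothesis to $\sigma W_n$, and view the Gram matrix of the resulting vectors as a matrix indexed by $W\cup\{*\}$. Average these matrices over $\sigma$ and take the $\mathcal{U}$-limit. By Lemma \ref{le:types}(ii), the limit meets the conditions.

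The group $A$ acts on $\mathcal{K}$ by affine homeomorphisms, with $*$ held fixed. It is solvable and therefore amenable. Day's Theorem \cite{day} states that an amenable group acting in this way on a nonempty compact convex subset of a locally convex space has a fixed point. So some $K\in\mathcal{K}$ is invariant under $A$. Write $K(u,v)=\ip{f(u)}{f(v)}$, where the vectors $f(v)$, $v\in V\cup\{*\}$, span a dense subspace of a Hilbert space $\mathcal{H}$. Since $K$ is invariant, $f(v)\mapsto f(gv)$ extends to an orthogonal operator for each $g\in A$. Take $e=f(*)$.
\end{proof}

Given a representation of $A$, we write $P$ for the orthogonal projection onto its fixed vectors. The next proposition is the heart of the proof.

\begin{proposition}\label{pr:key}
Let $f$ be an equivariant map from $V$ to the unit ball of a representation of $A$, with $Pf(v)=0$ for all $v$. For all $i,j\in I$ and $\delta>0$, some edge $uv$ of type $(i,j)$ has $\ip{f(u)}{f(v)}>-\delta$.
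\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:vector} assuming Proposition \ref{pr:key}]
Take $f$ and $e$ from Lemma \ref{le:limit}. The vector $Pf(v)$ depends only on the type $i$ of $v$. Call it $p_i$, and note that $\ip{p_i}{e}=\alpha_i$. For an edge $uv$ of type $(i,j)$,
\[
\beta_{ij}\geq\ip{f(u)}{f(v)}=\ip{p_i}{p_j}+\ip{f(u)-p_i}{f(v)-p_j}.
\]
Applying Proposition \ref{pr:key} to $f-Pf$ gives $\beta_{ij}\geq\ip{p_i}{p_j}$. With $p=|I|^{-1}\sum_ip_i$, we get
\[
\frac{1}{|I|^2}\sum_{i,j}\beta_{ij}\geq\|p\|^2\geq\ip{p}{e}^2=\left(\frac1{|I|}\sum_i\alpha_i\right)^2,
\]
which contradicts (\ref{eq:false}).
\end{proof}

To prove Proposition \ref{pr:key} we need a way to average over $F$. A \emph{mean} is a finitely additive probability measure defined on all subsets. Every bounded real function can be integrated against a mean. A bounded function $Y$ with values in a Hilbert space is integrated weakly, by the rule $\ip{\int Y\,dm}{\eta}=\int\ip{Y}{\eta}\,dm$.

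\begin{lemma}\label{le:mean}
There is a translation invariant mean $m$ on $F$ that vanishes on finite sets. In the odd case it can be chosen so that for each $c\in F^*$ and each coset $C$ of the squares in $F^*$,
\[
m(C)=m(\{w:w^2-c\in C\})=\tfrac12 .
\]
\end{lemma}

\begin{proof}
The ultraproducts of sets $X_n\subset\mathbb{F}_{q_n}$ form an algebra of subsets of $F$. The rule $\lim_{\mathcal{U}}|X_n|/q_n$ defines a translation invariant, finitely additive probability measure on this algebra. By the Hahn-Banach Theorem it extends to a mean. The extensions form a weak-$*$ compact convex set on which the translations of $F$ act, so Day's Theorem gives an invariant extension. All the sets in the statement belong to the algebra, and their measures are found by counting and by (\ref{eq:char}).
\end{proof}

In a representation of $A$, let $T_b$ and $S_a$ be the operators corresponding to $x\mapsto x+b$ and $x\mapsto ax$, so that
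\[
S_aT_b=T_{ab}S_a .
\]
Let $P_T$ and $P_S$ be the projections onto the vectors fixed by all $T_b$ and by all $S_a$, respectively. An orthogonal operator that normalizes a group of operators commutes with the projection onto the fixed vectors of that group. Hence $P_T$ commutes with each $S_a$, and $P=P_SP_T=P_TP_S$. For a finite set $\Lambda\subset F^*$, put $S_\Lambda=|\Lambda|^{-1}\sum_{\lambda\in\Lambda}S_\lambda$. We use two forms of the Mean Ergodic Theorem.

\begin{itemize}
\item[(E1)] If $h\mapsto R_h$ is a representation of $(F,+)$, then $\int R_h\xi\,dm(h)$ is the projection of $\xi$ onto the fixed vectors.
\item[(E2)] For each vector $\xi$ and each $\gamma>0$, there are arbitrarily large finite sets $\Lambda\subset F^*$ with $\|S_\Lambda\xi-P_S\xi\|\leq\gamma$.
\end{itemize}

Statement (E1) holds because the integral is a fixed vector that has the same inner product as $\xi$ with every fixed vector. For (E2), take $\Lambda$ from a F{\o}lner net of the infinite abelian group $F^*$.

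%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{$q$ even}

\begin{proof}[Proof of Proposition \ref{pr:key} in characteristic 2]
Suppose that $\ip{f(u)}{f(v)}\leq-\delta$ for every edge, and let $\xi=f(0,1)$. For $\lambda,h\in F^*$, the vertex $(\sqrt{\lambda}\,h,\lambda)$ is adjacent to $(0,h^2)$. So for each finite $\Lambda\subset F^*$ and each $h\neq0$, the vector
\[
X_h=\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}T_{\sqrt\lambda\,h}S_\lambda\xi
\]
satisfies $\ip{X_h}{f(0,h^2)}\leq-\delta$, and therefore $\|X_h\|\geq\delta$. If $\lambda\neq\mu$, then (E1) applied to $h\mapsto T_{(\sqrt\lambda-\sqrt\mu)h}$ gives
\[
\int\ip{T_{\sqrt\lambda\,h}S_\lambda\xi}{T_{\sqrt\mu\,h}S_\mu\xi}\,dm(h)=\ip{S_\lambda P_T\xi}{S_\mu P_T\xi}.
\]
Summing over $\lambda$ and $\mu$, we obtain
\[
\delta^2\leq\int\|X_h\|^2\,dm(h)\leq\|S_\Lambda P_T\xi\|^2+\frac1{|\Lambda|}.
\]
Since $P_SP_T\xi=P\xi=0$, statement (E2) lets us make the right side smaller than $\delta^2$. This is a contradiction.
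\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{$q$ odd}

For $c,d\in F^*$, the vertex $(x,d\rho^2)$ is adjacent to $(0,c)$ exactly when $(x,\rho)$ lies on the conic
\[
C(d,c)=\{(x,\rho)\in F\times F^*:x^2-d\rho^2=c\}.
\]
If $\xi=f(0,d)$ and $\eta=f(0,c)$, then the inner product along this edge is $\ip{T_xS_\rho\xi}{\eta}$. We first study these inner products when $d=1$, where the left side of the equation factors. We then reduce the general case to that one by changing the representation.

\begin{lemma}\label{le:orth}
If $P\xi=0$ and $\zeta=P_S\xi$, then the vectors $T_b\zeta$, $b\in F$, are pairwise orthogonal.
\end{lemma}

\begin{proof}
For $b\neq0$ we have $\ip{T_b\zeta}{\zeta}=\ip{S_bT_1S_b^{-1}\zeta}{\zeta}=\ip{T_1\zeta}{\zeta}$. Integrating over $b$ and using (E1), this common value equals $\ip{P_T\zeta}{\zeta}=\ip{P\xi}{\zeta}=0$.
\end{proof}

We will combine Lemma \ref{le:orth} with a consequence of Bessel's inequality: if infinitely many elements of a group send a vector to pairwise orthogonal vectors, then that vector is orthogonal to every fixed vector.

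Given a representation of $A$ on $\mathcal{H}$, equip the bounded functions $Y:F\to\mathcal{H}$ with the form
\[
\ip{Y}{Y'}=\int\ip{Y(w)}{Y'(w)}\,dm(w).
\]
Let $\mathcal{L}$ be the Hilbert space obtained by factoring out the null vectors and completing. A function that is undefined at finitely many points still determines an element of $\mathcal{L}$. The operators $T_b$ and $S_a$ act on $\mathcal{L}$ pointwise. For $(b,h)\in F^2$, define
\[
(R(b,h)Y)(w)=T_b\,Y(w+h).
\]
Since $m$ is translation invariant, $R$ is a representation of the additive group $F^2$ on $\mathcal{L}$. Let $P_0$ be the projection onto its fixed vectors.

\begin{lemma}\label{le:three}
Let $y_1,\dots,y_M$ be distinct points of $F^2$, no three of them collinear. If $Z_1,\dots,Z_M\in\mathcal{L}$ satisfy $P_0Z_i=0$, then
\[
\int\Big\|\sum_{i=1}^MR(hy_i)Z_i\Big\|^2dm(h)\leq2\sum_{i=1}^M\|Z_i\|^2 .
\]
\end{lemma}

\begin{proof}
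We work in the invariant subspace $\ker P_0$. For $i\neq j$, let $P_{ij}=P_{ji}$ be the projection onto the vectors fixed by the subgroup $F(y_i-y_j)$. By (E1),
\[
\int\ip{R(hy_i)Z_i}{R(hy_j)Z_j}\,dm(h)=\ip{P_{ij}Z_i}{P_{ij}Z_j}\leq\tfrac12\|P_{ij}Z_i\|^2+\tfrac12\|P_{ij}Z_j\|^2 .
\]
The projections $P_{ij}$ commute because $F^2$ is abelian. If $i,j,l$ are distinct, then $y_i-y_j$ and $y_i-y_l$ span $F^2$, so $P_{ij}P_{il}=0$. It follows that $\sum_{j\neq i}\|P_{ij}Z_i\|^2\leq\|Z_i\|^2$ for each $i$. The terms with $i\neq j$ therefore contribute at most $\sum_i\|Z_i\|^2$, and the terms with $i=j$ contribute exactly this amount.
\end{proof}

\begin{lemma}\label{le:split}
Let $\xi$ and $\eta$ lie in the unit ball of a representation of $A$, with $P\xi=0$. For every $c\in F^*$ and $\delta>0$, infinitely many points $(x,\rho)\in C(1,c)$ satisfy $\ip{T_xS_\rho\xi}{\eta}>-\delta$.
\end{lemma}

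\begin{proof}
Suppose that only finitely many points do. For $\lambda,h\in F^*$ and $w\in F$, put
\[
x=\lambda w+h/\lambda,\qquad\rho=\lambda w-h/\lambda,\qquad X_{\lambda,h}(w)=T_xS_\rho\xi .
\]
Then $x^2-\rho^2=4wh$, which does not depend on $\lambda$. Let $D_h$ be the set of $w$ for which $4wh=c\sigma^2$ for some $\sigma\in F^*$, and choose one such $\sigma$ for each pair $(w,h)$. Define $E_h(w)=S_\sigma\eta$ for $w\in D_h$, and $E_h(w)=0$ otherwise. By Lemma \ref{le:mean}, $m(D_h)=\frac12$.

If $w\in D_h$ and $\rho\neq0$, then $(x/\sigma,\rho/\sigma)\in C(1,c)$ and
\[
\ip{X_{\lambda,h}(w)}{E_h(w)}=\ip{T_{x/\sigma}S_{\rho/\sigma}\xi}{\eta}.
\]
For fixed $\lambda$ and $h$, the ratio $x/\rho$ is an injective function of $w$. So this inner product is at most $-\delta$ for all but finitely many $w\in D_h$, which gives $\ip{X_{\lambda,h}}{E_h}\leq-\delta/2$ in $\mathcal{L}$. As $\|E_h\|\leq1$, we have for every finite $\Lambda\subset F^*$ and every $h\neq0$ that
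\begin{equation}\label{eq:lower}
\Big\|\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}X_{\lambda,h}\Big\|\geq\frac\delta2 .
\end{equation}

Let $\xi_1=T_1\xi$ and $Y(w)=S_w\xi_1$. Since $T_\rho S_\rho=S_\rho T_1$,
\[
X_{\lambda,h}(w)=T_{x-\rho}S_\rho\xi_1=T_{2h/\lambda}\,S_\lambda\,Y(w-h/\lambda^2).
\]
In other words,
\[
X_{\lambda,h}=R(hy_\lambda)S_\lambda Y,\qquad\mbox{where }y_\lambda=(2/\lambda,\,-1/\lambda^2).
\]
The points $y_\lambda$ are distinct and lie on a parabola, so no three are collinear. Writing $Z_\lambda=S_\lambda Y-P_0S_\lambda Y$, we get
\begin{equation}\label{eq:decomp}
\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}X_{\lambda,h}=P_0S_\Lambda Y+\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}R(hy_\lambda)Z_\lambda .
\end{equation}

Let $\zeta=P_S\xi_1$, and use (E2) to choose $\Lambda$ with $|\Lambda|\geq128/\delta^2$ and $\|S_\Lambda\xi_1-\zeta\|\leq\delta/8$. Since $(S_\Lambda Y)(w)=S_wS_\Lambda\xi_1$ and $S_w\zeta=\zeta$, the function $S_\Lambda Y$ is within $\delta/8$ of the constant function $\zeta$. We have $P\xi_1=0$, so by Lemma \ref{le:orth} the images of this constant function under the operators $R(b,0)$ are pairwise orthogonal. It is therefore killed by $P_0$, and $\|P_0S_\Lambda Y\|\leq\delta/8$.

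By Lemma \ref{le:three} and the Cauchy-Schwarz inequality, the norm of the last term of (\ref{eq:decomp}) has mean at most $\sqrt{2/|\Lambda|}\leq\delta/8$ as $h$ varies. So the left side of (\ref{eq:lower}) has mean at most $\delta/4$, a contradiction.
\end{proof}

\begin{lemma}\label{le:general}
Let $\xi$ and $\eta$ lie in the unit ball of a representation of $A$, with $P\eta=0$. For all $c,d\in F^*$ and $\delta>0$, some point $(x,\rho)\in C(d,c)$ satisfies $\ip{T_xS_\rho\xi}{\eta}>-\delta$.
\end{lemma}

\begin{proof}
Suppose that no point does. For $\theta=(s,t)\in C(d,1)$, $h\in F^*$, and $w\in F$, put
\[
x=sw+dth,\qquad\rho=tw+sh,\qquad X_{\theta,h}(w)=T_xS_\rho\xi .
\]
Then $x^2-d\rho^2=w^2-dh^2$, which does not depend on $\theta$. Let $D_h$ be the set of $w$ for which $w^2-dh^2=c\sigma^2$ for some $\sigma\in F^*$, and choose one such $\sigma$ for each pair $(w,h)$. Define $E_h(w)=S_\sigma\eta$ for $w\in D_h$, and $E_h(w)=0$ otherwise. By Lemma \ref{le:mean}, $m(D_h)=\frac12$. If $w\in D_h$ and $\rho\neq0$, then $(x/\sigma,\rho/\sigma)\in C(d,c)$. As in the previous proof, it follows that
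\begin{equation}\label{eq:neg}
\ip{X_{\theta,h}}{E_h}\leq-\delta/2 .
\end{equation}
Define elements of $\mathcal{L}$ by
\[
Y_\theta(w)=T_{sw}S_{tw}\xi\qquad\mbox{and}\qquad E=\int E_h\,dm(h).
\]
All of them have norm at most 1.

\smallskip

\noindent
\textbf{Claim 1}: For all but finitely many $\theta\in C(d,1)$, we have $\ip{P_0Y_\theta}{E}\leq-\delta/4$.

\smallskip

Since $dt-s^2/t=-1/t$, we have $X_{\theta,h}(w)=T_{-h/t}\,Y_\theta(w+hs/t)$. That is,
\[
X_{\theta,h}=R(hy_\theta)Y_\theta,\qquad\mbox{where }y_\theta=(-1/t,\,s/t).
\]
The points $y_\theta$ are distinct and lie on the nondegenerate conic $z_2^2-z_1^2=d$, so no three are collinear. Let $Z_\theta=Y_\theta-P_0Y_\theta$. Integrating (\ref{eq:neg}) over $h$ gives
\[
\ip{P_0Y_\theta}{E}+\kappa_\theta\leq-\delta/2,\qquad\mbox{where }\kappa_\theta=\int\ip{R(hy_\theta)Z_\theta}{E_h}\,dm(h).
\]
By Lemma \ref{le:three} and the Cauchy-Schwarz inequality, the sum of $\kappa_\theta$ over any $M$ distinct points $\theta$ has absolute value at most $\sqrt{2M}$. So at most $32/\delta^2$ points have $\kappa_\theta<-\delta/4$, and Claim 1 follows.

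\smallskip

We now define a second representation of $A$ on $\mathcal{L}$ by
\[
(T'_bY)(w)=T_{bw}\,Y(w)\qquad\mbox{and}\qquad(S'_aY)(w)=S_a\,Y(w).
\]
These operators are orthogonal and satisfy $T'_bT'_{b'}=T'_{b+b'}$ and $S'_aT'_b=T'_{ab}S'_a$, so they do give a representation. Let $P'$ be the projection onto its fixed vectors.

\smallskip

\noindent
\textbf{Claim 2}: There is a $\xi'\in\mathcal{L}$ with $\|\xi'\|\leq1$ such that $P_0Y_\theta=T'_sS'_t\xi'$ for all $\theta=(s,t)\in C(d,1)$.

\smallskip

Direct calculation gives
\[
S'_a\,R(b,h)\,S'_{1/a}=R(ab,h)\qquad\mbox{and}\qquad T'_{-g}\,R(b,h)\,T'_{g}=R(b+gh,h)
\]
for all $a\in F^*$ and $g\in F$. So the new operators normalize $R(F^2)$ and commute with $P_0$. If $Y(w)=S_w\xi$, then $Y_\theta=T'_sS'_tY$, and we may take $\xi'=P_0Y$.

\smallskip

\noindent
\textbf{Claim 3}: $P'E=0$.

\smallskip

It is enough to show that $P'E_h=0$ for each $h\neq0$. Let $\zeta=P_S\eta$, and let $J_h\in\mathcal{L}$ be the function equal to $\zeta$ on $D_h$ and to 0 elsewhere. For $w\in D_h$ we have $(S'_\Lambda E_h)(w)=S_\sigma S_\Lambda\eta$, and so
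\[
\|S'_\Lambda E_h-J_h\|\leq\|S_\Lambda\eta-\zeta\|.
\]
Since $P'S'_\Lambda=P'$, statement (E2) gives $P'E_h=P'J_h$. By Lemma \ref{le:orth}, for each $w\neq0$ the vectors $T_{bw}\zeta$, $b\in F$, are pairwise orthogonal. The vectors $T'_bJ_h$ are therefore pairwise orthogonal in $\mathcal{L}$, and $P'J_h=0$. This proves Claim 3.

\smallskip

By Claims 1 and 2, all but finitely many $(s,t)\in C(d,1)$ satisfy
\[
\ip{T'_{-s/t}S'_{1/t}E}{\xi'}=\ip{E}{T'_sS'_t\xi'}\leq-\delta/4 .
\]
The map $(s,t)\mapsto(-s/t,1/t)$ is a bijection from $C(d,1)$ to $C(1,d)$. By Claim 3, we may apply Lemma \ref{le:split} to the second representation, with $E$, $\xi'$, $d$, and $\delta/4$ in place of $\xi$, $\eta$, $c$, and $\delta$. This gives a contradiction.
\end{proof}

To prove Proposition \ref{pr:key} in the odd case, choose $d$ and $c$ in the square classes $i$ and $j$, and apply Lemma \ref{le:general} to $\xi=f(0,d)$ and $\eta=f(0,c)$. The resulting point $(x,\rho)$ gives an edge from $(x,d\rho^2)$ to $(0,c)$ of type $(i,j)$ with inner product greater than $-\delta$. The proof of Theorem \ref{th:vector} is now complete.

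%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:main} and Corollary \ref{co:vertices}}

Put a loop at each of the $q+1$ self-orthogonal points of $ER_q$. The adjacency matrix then has row sums $q+1$, and its square has diagonal entries $q+1$ and all other entries 1. Its nontrivial eigenvalues are therefore $\pm\sqrt q$. By the Expander Mixing Lemma, any set $U$ of $n$ vertices spans
\begin{equation}\label{eq:mix}
e(U)=\frac{n^2}{2q}+O(q^{5/2})
\end{equation}
edges of $ER_q$. Here and below, the implied constants are absolute.

Given $\eps>0$, take $k$ from Theorem \ref{th:vector}. That theorem remains true when $k$ is increased, so we may assume $k$ is large in terms of $\eps$. Let $q\geq k$, and let $G$ be a subgraph of $ER_q$ with vertex set $U$ of size $n$. Suppose that every subgraph of $G$ with at most $k$ vertices is $r$-colorable.

Let $\alpha$ equal $r^{-1/2}$ on $U$ and 0 elsewhere. Let $\beta$ equal 1 on the edges of $ER_q$ that lie inside $U$ but are not in $G$, and 0 on all other edges. Given a set $W$ of at most $k$ vertices, properly color $G[W\cap U]$ with the standard basis vectors of $\mathbb{R}^r$. Let $\phi(v)$ be the color of $v$ for $v\in W\cap U$, let $\phi(v)=0$ for $v\in W\setminus U$, and let $\phi(*)=r^{-1/2}(1,\dots,1)$. These vectors satisfy the hypothesis of Theorem \ref{th:vector}, so
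\[
\frac{e(U)-e(G)}{e(ER_q)}\geq\frac{n^2}{rN^2}-\eps .
\]
We have $e(ER_q)=\frac12q^3+O(q^2)$ and $e(ER_q)/N^2=\frac1{2q}+O(q^{-2})$. Combining this with (\ref{eq:mix}) gives
\[
e(G)\leq\left(1-\frac1r\right)\frac{n^2}{2q}+\frac{\eps q^3}{2}+O(q^{5/2}).
\]
For $k$ large, the last two terms add up to at most $\eps q^3$. This proves Theorem \ref{th:main}.

For Corollary \ref{co:vertices}, let $G$ be induced by $n\geq\delta q^2$ vertices. By (\ref{eq:mix}),
\[
e(G)-\left(1-\frac1r\right)\frac{n^2}{2q}\geq\frac{\delta^2q^3}{2r}-O(q^{5/2}),
\]
so for large $q$ we may apply Theorem \ref{th:main} with $\eps=\delta^2/(4r)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:other}}

Let $G$ be a subgraph of $X$ with at least $(1-1/r+\eps)e(X)$ edges. In each case we find a subgraph $G'$ of $ER_q$ that has a homomorphism to $G$ and satisfies the hypothesis of Theorem \ref{th:main} with $\eps/9$ in place of $\eps$. This suffices, since a homomorphic image of a graph that is not $r$-colorable is again not $r$-colorable and has no more vertices.

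\smallskip

\noindent
\textbf{Case 1}: $X$ is a F\"{u}redi graph.

Define $ER_q$ by the form $x_1y_1+x_2y_2-x_0y_0$, and identify a nonzero $x\in\fq^2$ with the point $(1,x_1,x_2)$. Distinct vectors $x$ and $y$ are then adjacent when $x\cdot y=1$. Let $G'$ be the graph on these $q^2-1$ points whose edges are the adjacent pairs $xy$ for which $Hx$ and $Hy$ are joined in $G$. Each edge of $G$ comes from exactly $t$ edges of $G'$. The graph $X$ has $(q^2-1)/t$ vertices, each of degree at least $q-1$. Therefore
\[
e(G')=t\,e(G)\geq\left(1-\frac1r+\eps\right)\frac{(q^2-1)(q-1)}{2},
\]
which is enough when $q$ is large. After discarding any isolated vertices of $G'$, the map $x\mapsto Hx$ is a homomorphism to $G$.

\smallskip

\noindent
\textbf{Case 2}: $X$ is a Brown graph.

Define $ER_q$ by the dot product. Let $U$ be the set of points spanned by a vector $z$ with $z\cdot z=c/2$, and choose one such vector for each point. The set $U$ is one of the two types, so $n=|U|=(\frac12+o(1))q^2$. If $z\cdot z'=0$, then $(z-z')\cdot(z-z')=c$, so we have a homomorphism from $ER_q[U]$ to $X$.

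By Witt's Theorem, the affine isometries of $\fq^3$ act transitively on the edges of $X$. Composing our homomorphism with a random isometry thus sends each edge into $G$ with probability at least $1-1/r+\eps$. For some isometry, the edges sent into $G$ form a graph $G'$ with
\[
e(G')\geq\left(1-\frac1r+\eps\right)e(U)=\left(1-\frac1r\right)\frac{n^2}{2q}+\left(\frac\eps8+o(1)\right)q^3,
\]
by (\ref{eq:mix}). Again this is enough when $q$ is large.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding Remarks}

In Section 2.2, the arithmetic of finite fields enters through Lemma \ref{le:mean}. Something of this kind is needed: the vertices $(x,u)$ with $u<0$ form an independent set in $\Gamma(\mathbb{R})$, whereas Proposition \ref{pr:key} gives the same conclusion for both square classes of $F$.

Our proof uses compactness and gives no explicit bound on $k$. It also leaves open whether $k$ has to grow as $\eps$ tends to zero, which is not the case in the classical Erd\H{o}s-Stone Theorem.

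\begin{problem}
Given $r\geq3$, is there a fixed $k$ such that every $\mathcal{C}^{r+1}_k$-free subgraph of $ER_q$ has at most $(1-1/r+o(1))e(ER_q)$ edges as $q\to\infty$?
\end{problem}

A related question is whether there is a stability version of Theorem \ref{th:main}. Must a subgraph with close to $(1-1/r)e(ER_q)$ edges, all of whose small subgraphs are $r$-colorable, be close to $r$-partite?

Finally, we have not settled Problem \ref{pr:aksv} for arbitrary $C_4$-free graphs. Our argument depends on the action of the affine group, and the polarity graph of a non-Desarguesian plane need not admit such an action. These graphs are the natural next place to look for either a general theorem or a counterexample.

\begin{problem}
Determine whether Theorem \ref{th:main} holds for every orthogonal polarity graph of a projective plane of order $q$.
\end{problem}

\end{document}
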